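\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\Ent}{\mathbb H}
\newcommand{\cart}{\mathbin{\square}}

\begin{document}

\title{The inducibility of Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $k$-vertex graph $F$ is a \emph{fractalizer} if, for every $n$, the only $n$-vertex graphs with the maximum number of induced copies of $F$ are the balanced iterated blowups of $F$. Its inducibility constant is then $k!/(k^k-k)$. We prove that, for large $k$, every Cartesian product of connected graphs with at most $k^{1/6}$ vertices each is a fractalizer. This solves the inducibility problem exactly for all large hypercubes, and for the sixth and all higher Cartesian powers of every large connected graph. We obtain the same conclusion for grids and tori of every dimension $d\ge2$ whose sides are at least $C_d\ln k$. For planar grids this condition is sharp up to the constant. Both results follow from a general criterion, which is proved by an entropy argument.
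\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a graph with $k$ vertices. We write $P(F,G)$ for the number of vertex sets of a graph $G$ that induce a copy of $F$, and $P(F,n)$ for its maximum over all $n$-vertex graphs $G$. The ratio $p(F,n):=P(F,n)/\binom nk$ is non-increasing for $n\ge k$, and its limit $\lambda_F$ is the \emph{inducibility constant} of $F$.

Pippenger and Golumbic~\cite{PG}, who introduced this parameter in 1975, gave a construction that works for every $F$. Call $G$ an \emph{$F$-composition} if $V(G)$ has a partition $(U_v)_{v\in V(F)}$ such that, for $u\ne v$, the parts $U_u$ and $U_v$ are completely joined if $uv\in E(F)$ and have no edges between them otherwise. Call $G$ a \emph{balanced iterated blowup} of $F$ if either $v(G)<k$, or $G$ is an $F$-composition whose parts differ in size by at most one and induce balanced iterated blowups of $F$. These graphs show that
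\begin{equation}\label{eq:PG}
 \lambda_F\ge \frac{k!}{k^k-k}.
\end{equation}
Following Fox, Huang and Lee~\cite{FHL}, we call $F$ a \emph{fractalizer} if every graph $G$ with $P(F,G)=P(F,v(G))$ is a balanced iterated blowup of $F$.

Almost all graphs are fractalizers~\cite{FHL}; see also the independent work of Yuster~\cite{Yuster}, and that of Fox, Sauermann and Wei~\cite{FSW} on random Cayley graphs. Specific graphs have proved harder. Pippenger and Golumbic conjectured that~\eqref{eq:PG} is an equality for cycles of length $k\ge5$. This was confirmed for $k=5$ by Balogh, Hu, Lidick\'y and Pfender~\cite{BHLP} and for $k=6$ by Brandt, Lidick\'y and Pfender (see~\cite{Brandt}), while Kr\'al', Norin and Volec~\cite{KNV} came within a factor of $2$ for all $k$. Bodn\'ar, Gao, Le\'on, Liu, Pikhurko and Sun~\cite{Six} recently examined all $6$-vertex graphs. They found that, up to complementation, the only non-trivial ones whose own iterated blowups are optimal are $C_6$ and the net, the latter being a result of Blumenthal and Phillips~\cite{BP}. Explicit families of fractalizers, among them large Paley graphs of prime order, were found by Kiem and Wei~\cite{KW}. In another direction, Hatami, Hirst and Norine~\cite{HHN} showed that the problem becomes tractable when an arbitrary graph is replaced by a large balanced blowup of itself; an exact version is due to Chen and Liu~\cite{CL}.

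In this paper we solve the problem for Cartesian products. Recall that $H_1\cart\cdots\cart H_d$ has vertex set $V(H_1)\times\cdots\times V(H_d)$, with two vertices adjacent if they differ in exactly one coordinate and are adjacent in that coordinate. Our first result assumes nothing about the structure of the factors beyond connectivity.

\begin{theorem}\label{th:products}
There is $k_0$ such that the following holds. If $F$ has $k\ge k_0$ vertices and is a Cartesian product of connected graphs, each with at most $k^{1/6}$ vertices, then $F$ is a fractalizer.
\end{theorem}

In particular, there is an absolute constant $d_0$ such that the power $H^{\square d}$ is a fractalizer for every connected graph $H$ with at least one edge and every $d\ge d_0$. For paths and cycles, two factors are enough. This gives the analogue of the Pippenger--Golumbic conjecture for large tori of every dimension at least two.

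\begin{theorem}\label{th:grids}
For every $d\ge2$ there is $C$ such that the following holds. If $F$ has $k\ge2$ vertices and is a Cartesian product of $d$ graphs, each of which is a path or a cycle with at least $C\ln k$ vertices, then $F$ is a fractalizer.
\end{theorem}

For the graphs in both theorems, the proof gives
\[
 P(F,n)=\prod_{i=0}^{k-1}\left\lfloor\frac{n+i}k\right\rfloor+\sum_{i=0}^{k-1}P\left(F,\left\lfloor\frac{n+i}k\right\rfloor\right)\quad\text{for all }n\ge k,
\]
and hence $\lambda_F=k!/(k^k-k)$. We are not aware of a previously published infinite family of connected fractalizers that are planar or have bounded degree.

Some restriction on the sizes of the factors is necessary. Let $P_a$ be the $a$-vertex path and let $F=P_a\cart H$, where $v(H)=b$. The graph $C_{a+1}\cart H$ has $k+b$ vertices and at least $a+1$ induced copies of $F$. Its balanced blowups give
\begin{equation}\label{eq:sharp}
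 \lambda_F\ge \frac{(a+1)\,k!}{(k+b)^k}\ge (a+1)\,e^{-b}\,\frac{k!}{k^k},
\end{equation}
which beats~\eqref{eq:PG} when $b\le\ln a-1$. So the logarithm in Theorem~\ref{th:grids} has the right order for planar grids. Table~\ref{ta:results} lists some special cases.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llc}
\hline
$F$ & Range & Fractalizer\\
\hline
hypercube $K_2^{\square d}$ & $d$ large & yes\\
$H^{\square d}$ with $H$ connected & $d\ge6$, $k$ large & yes\\
torus $C_a^{\square d}$, grid $P_a^{\square d}$ & $d\ge2$, $k$ large & yes\\
planar grid $P_a\cart P_b$, $a\ge b\ge2$ & $b\ge C\ln a$ & yes\\
planar grid $P_a\cart P_b$, $a\ge b\ge2$ & $b\le \ln a-1$ & no\\
\hline
\end{tabular}
\medskip
\caption{Some consequences of Theorems~\ref{th:products} and~\ref{th:grids} and of~\eqref{eq:sharp}}\label{ta:results}
\end{table}

Both theorems are derived from one criterion, Theorem~\ref{th:criterion}. Several of its ingredients come from earlier work. Building a copy vertex by vertex from disjoint candidate sets goes back to~\cite{PG}, and averaging over the order of the vertices is used in~\cite{KNV}. Small sets that identify the remaining vertices, and the extension of partial automorphisms, are central in~\cite{FHL,FSW}.

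In a sparse graph, a small set identifies the other vertices only after many rounds. We show that a positive proportion of the vertices can nevertheless be postponed to the end of this process. As a result, each vertex of the host graph that cannot replace a vertex of the copy is wasted with substantial probability. We also show that the cost of starting the process is at most a small multiple of this waste. Comparing the two forces an extremal graph to have almost no such vertices.

\section{Preliminaries}

Throughout, $F$ is a graph with vertex set $V$, order $k$ and maximum degree $\Delta$, and $\Gamma(v)$ is the neighbourhood of $v$ in $F$. Copies and embeddings are always induced. A vertex $u$ \emph{distinguishes} $v$ and $v'$ if $u\notin\{v,v'\}$ and $u$ is adjacent to exactly one of them. The entropy $\Ent$ is taken with natural logarithms.

A graph $G$ is \emph{extremal} if $P(F,G)=P(F,v(G))$. The following bounds come from the standard cloning argument.

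\begin{proposition}\label{pr:spread}
Let $G$ be an extremal graph of order $n\ge k$. Put $m:=n/k$ and $T:=P(F,G)$, and let $T(J)$ be the number of copies of $F$ in $G$ that contain the set $J$. Then
\begin{enumerate}[(a)]
\item $T(J)\le (16/m)^{|J|}\,T$ whenever $|J|\le k/4$;
\item $T(\{y\})\ge T/(m+1)$ for every $y\in V(G)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We may assume that $m\ge4$. Let $j:=|J|$ and $q:=\lfloor m\rfloor$. Delete $jq$ random vertices outside $J$, one by one, and add $q$ clones of each vertex of $J$. Each deleted vertex is chosen from at least $n/2$ vertices. So a copy containing $J$ survives with probability at least $(1-2/m)^{jq}\ge16^{-j}$, and it then yields $(q+1)^j\ge m^j$ copies. Since $G$ is extremal, $(m/16)^jT(J)\le T$.

(b) Replacing $y$ by a clone of $y'$ shows that $T(\{y\})\ge T(\{y'\})-T(\{y,y'\})$. Summing over all $y'\ne y$ gives $(n+k-1)\,T(\{y\})\ge kT$.
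\end{proof}

\subsection{Exposures and folds}

A set $P\subseteq V$ is a \emph{$v$-clone} if $P\setminus\{v\}=\Gamma(v)$. It is \emph{stray} if it is not a $v$-clone for any $v$.

An \emph{exposure} of $F$ is a linear order $<$ on $V$ with an initial segment $S$, whose elements are called \emph{seeds}, such that for every $v\notin S$ and every $v'\in V\setminus\{v\}$ some vertex $u<v$ distinguishes $v$ and $v'$. A vertex $v\notin S$ \emph{accepts} a set $P\subseteq V$ if $P$ and $\Gamma(v)$ have the same intersection with $\{u:u<v\}$. The exposure \emph{rejects} $P$ if no vertex accepts it. The following facts are immediate from the definition.
\begin{itemize}
\item Every set is accepted by at most one vertex.
\item A $v$-clone is accepted by $v$ if $v\notin S$, and is rejected if $v\in S$.
\item If some non-seeds are moved to the front and declared to be seeds, then we again have an exposure, and every rejected set stays rejected.
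\end{itemize}

Let $O\subseteq V$. A \emph{fold} of $F-O$ is a map $\phi:V\setminus O\to V$ such that, whenever $\phi(u)\ne\phi(v)$, we have $uv\in E(F)$ if and only if $\phi(u)\phi(v)\in E(F)$. Its \emph{fibres} are the sets $\phi^{-1}(v)$. Note that a vertex of $F-O$ outside a fibre is adjacent to all or to none of that fibre.

We can now state our criterion. It is proved in Section~\ref{sec:criterion}.

\begin{theorem}\label{th:criterion}
There are absolute constants $c>0$ and $k_1$ with the following property. Let $k\ge k_1$, and let $K\ge1$ and $p,\gamma\in(0,1]$ satisfy $pK\ln k\le c\gamma$. Suppose that the $k$-vertex graph $F$ satisfies the three conditions below.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} The graph $F$ is $2$-connected and $\Delta<k/2$. Every pair of vertices is distinguished by at least two vertices, and every vertex is in at most one pair that is distinguished by exactly two.
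\item\label{A2} For every non-empty $O\subseteq V$, every fold of $F-O$ either has a fibre of size more than $k/2$, or agrees with an automorphism of $F$ on at least $k-K|O|$ vertices.
\item\label{A3} There is a random exposure in which every vertex is a seed with probability at most $p$, and every stray set of size at most $R:=200(pk+\Delta+1)\ln k$ is rejected with probability at least $\gamma$.
\end{enumerate}
Then $F$ is a fractalizer. Moreover, every copy of $F$ in an $F$-composition lies inside a part or has one vertex in each part.
\end{theorem}

The next lemma is our tool for verifying~\ref{A3}. Given an exposure, call a set $I$ of non-seeds \emph{postponable} if, for every non-seed $v$ and every $v'\ne v$, some vertex $u<v$ with $u\notin I$ distinguishes $v$ and $v'$.

\begin{lemma}\label{lm:postpone}
Let $I_1,\dots,I_t$ be postponable sets of an exposure. There is a random exposure with the same seeds that has the following property. Every stray set that is not accepted in the original exposure by a vertex outside $I_1\cup\dots\cup I_t$ is rejected with probability at least $1/(2t+2)$.
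\end{lemma}

\begin{proof}
Choose $I$ uniformly from the list $\emptyset,I_1,\dots,I_t$, and move the vertices of $I$ to the end in a uniformly random order. Since $I$ is postponable, the result is an exposure. Let $P$ be a set as in the statement. If it was rejected originally, then it is rejected when $I=\emptyset$.

Otherwise $P$ was accepted by some $v\in I_j$. Condition on $I=I_j$, and let $<$ be the original order. Take a non-seed $v'\ne v$. If $v'\notin I$ and $v'<v$, choose $u<v'$ outside $I$ that distinguishes $v$ and $v'$. In all other cases choose such a vertex $u<v$. Either way, $u<v$ and $u$ precedes $v'$ in the new order. Since $P$ agrees with $\Gamma(v)$ at $u$, the vertex $v'$ does not accept $P$.

Finally, as $P$ is stray, it differs from $\Gamma(v)$ at some vertex other than $v$. This vertex precedes $v$ in the new order with probability at least $1/2$, and then $v$ does not accept $P$ either.
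\end{proof}

\subsection{Cartesian products}

Let $F=H_1\cart\cdots\cart H_d$, where $d\ge2$ and each factor is connected and has at least two vertices. It is well known that $F$ is $2$-connected; see~\cite{HIK} for this and for other background. The \emph{direction} of an edge is the coordinate in which its ends differ. The \emph{$i$-axis} through a vertex $b$ consists of the vertices that agree with $b$ outside coordinate $i$, and the \emph{$ij$-plane} through $b$ is defined likewise.

All common neighbours of two distinct vertices of an axis lie on that axis. If the edges $xy$ and $yz$ have different directions, then $x$ and $z$ are non-adjacent and have exactly one common neighbour besides $y$. These four vertices form a \emph{square}. This gives the \emph{square rule}: an embedding of a square into $F$ that agrees with an automorphism on three vertices agrees with it on the fourth.

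For $b,x\in V$ and $0\le i\le d$, let $z_i$ have its first $i$ coordinates from $x$ and the others from $b$. We call $z_0=b,z_1,\dots,z_d=x$ the \emph{corners} of $(b,x)$. The vertices $z_{i-1}$ and $z_i$ lie on a common $i$-axis. If $b$ and $x$ are independent and uniform, then every corner is uniform.

Given a \emph{root} $b$, the \emph{level} of a vertex is its distance from $b$. A \emph{parent} of $v$ is a neighbour of lower level. Thus $v$ has a parent in each direction in which it differs from $b$.

\begin{proposition}\label{pr:fibre}
Let $\phi$ be a fold of $F-O$, and let $v\notin O$ have no neighbour in $O$. Suppose that $d\ge3$, or that $v$ has degree at least $3$ and all factors are paths or cycles with at least five vertices. Then the fibre containing $v$ either equals $\{v\}$ or contains the whole component of $v$ in $F-O$.
\end{proposition}

\begin{proof}
Suppose that neither holds for this fibre $M$. Then there are $v'\in M\setminus\{v\}$ and $z\notin M\cup O$ with $M\subseteq\Gamma(z)$. We claim that $v$ has a neighbour $w$ that is adjacent to neither $z$ nor $v'$. If $d\ge3$, take $w$ in a direction different from those of $zv$ and $zv'$. In the other case, $F$ is triangle-free and $v,v'$ have at most two common neighbours, so any other neighbour of $v$ works. Now $w\notin M\cup O$, but $w$ distinguishes $v$ and $v'$, a contradiction.
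\end{proof}

\section{Exact results}

\subsection{Products with small factors}

\begin{proof}[Proof of Theorem~\ref{th:products}]
By splitting the factors further, we can write $F=H_1\cart\cdots\cart H_d$, where each $H_i$ is connected, has between $2$ and $h:=k^{1/6}$ vertices, and is not a Cartesian product of two smaller graphs. Thus $6\le d\le\log_2k$. We verify the conditions of Theorem~\ref{th:criterion} with
\[
 K:=16d^4h^3,\qquad p:=\frac{(dh)^2}{k},\qquad \gamma:=\frac1{4d+2}.
\]
This suffices, as $pK\ln k/\gamma=O(k^{-1/6}\ln^8k)$. Condition~\ref{A1} holds because $\Delta<dh$ and any two vertices are distinguished by at least $d-2\ge4$ vertices.

Let us check~\ref{A3}. Choose a root $b$ uniformly at random, and let the seeds be the vertices that differ from $b$ in at most two coordinates. Each vertex is a seed with probability at most $p$. Order the non-seeds by level, breaking ties arbitrarily. Give each vertex $x$ the colour
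\[
 \sum_{i=1}^d i\cdot\operatorname{dist}_{H_i}(b_i,x_i)\pmod{2d},
\]
and let $I$ be the set of non-seeds of any one colour. We show that $I$ is postponable, which also shows that we have an exposure.

A non-seed $v$ has parents $v^i,v^j,v^l$ in three directions $i,j,l$. They have distinct colours, so we may assume that $v^i,v^j\notin I$. Let $v^{ij}$ and $v^{ijl}$ be obtained from $v$ by making the first two, respectively all three, of these coordinate changes. Every $v'\notin\{v,v^{ij}\}$ is distinguished from $v$ by $v^i$ or by $v^j$. The vertex $v^{ij}$ is distinguished from $v$ by both $v^l$ and $v^{ijl}$. The colours of these two differ by $i+j\not\equiv0\pmod{2d}$, so one of them is outside $I$. All these distinguishing vertices precede $v$. Hence the non-seeds are covered by $2d$ postponable sets, and Lemma~\ref{lm:postpone} gives~\ref{A3}.

It remains to check~\ref{A2}. The argument is a robust version of the classical description of the automorphisms of a product, due to Sabidussi and Vizing (see~\cite{HIK}). Let $\phi$ be a fold of $F-O$ with no fibre larger than $k/2$. We may assume that $|O|\le k/K$. Put $\alpha:=dh|O|/k$.

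For random $b$ and $x$, the $d$ axes joining consecutive corners all avoid $O$ with probability at least $1-\alpha$. So $F-O$ has a component with at least $(1-\alpha)k$ vertices. Let $Y$ consist of those of its vertices that have no neighbour in $O$; then $|Y|\ge(1-2\alpha)k$. By Proposition~\ref{pr:fibre}, the restriction of $\phi$ to $Y$ is an embedding, and from now on $\phi$ denotes this restriction. Let
\[
 Y_0:=\{v\in Y:\ \Gamma(v)\subseteq Y\text{ and }\Gamma(\phi(v))\subseteq\phi(Y)\},
\]
so that $|V\setminus Y_0|\le4\alpha dhk$. Call $b\in Y_0$ \emph{good} if all axes through $b$ lie in $Y_0$ and all axes through $\phi(b)$ lie in $\phi(Y_0)$. At most $8\alpha(dh)^2k\le k/2$ vertices of $F$ are not good.

Let $A$ be an axis through a good vertex $b$. A common neighbour of two vertices of $\phi(A)$ lies in $\phi(Y)$. Its preimage is a common neighbour of two vertices of $A$, and so lies in $A$. Therefore, in a walk inside $\phi(A)$, two consecutive steps of different directions can be swapped without leaving $\phi(A)$. As $\phi(A)$ is connected, it follows that it is the product of its projections to the factors. Since $F[A]$ is not a product of smaller graphs, $\phi(A)$ lies in a single axis $A'$ through $\phi(b)$. The same argument applies to $\phi^{-1}$ and $A'$, so $\phi(A)=A'$. Thus $\phi$ maps the $d$ axes through $b$ isomorphically onto the $d$ axes through $\phi(b)$. Consequently, some automorphism $\psi_b$ of $F$ agrees with $\phi$ on all axes through $b$.

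Suppose that all planes through the corners $z_0,\dots,z_{d-1}$ of $(b,x)$ lie in $Y$. If $\phi=\psi_b$ on all axes through $z_{i-1}$, then the square rule and induction on the distance from $z_{i-1}$ give $\phi=\psi_b$ on all planes through $z_{i-1}$. These planes contain all axes through $z_i$. Hence $\phi(x)=\psi_b(x)$.

For random $b$ and $x$, the assumption on the planes fails with probability at most $2\alpha d(dh)^2$. So there is a good $b$ for which it fails for at most $4\alpha d(dh)^2k\le K|O|$ vertices $x$. This proves~\ref{A2}.
\end{proof}

\subsection{Grids and tori}

\begin{proof}[Proof of Theorem~\ref{th:grids}]
In this proof, implicit constants depend only on $d$. Let $h\ge C\ln k$ be the smallest order of a factor. By taking $C$ large, we may assume that $h$ and $k$ are large. We verify the conditions of Theorem~\ref{th:criterion} with
\[
 K=O(k/h),\qquad p=O(1/k),\qquad\gamma=\Omega(1).
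\]
Then $pK\ln k/\gamma=O(1/C)$, as required. Note that $R=O(\ln k)$.

The graph $F$ is triangle-free and all its codegrees are at most $2$. A count of degrees shows that every pair is distinguished by at least three vertices, with one exception. If $F$ is a product of two paths, then the diagonals of its four corner squares are distinguished by exactly two vertices. So~\ref{A1} holds.

Let us check~\ref{A3}. Choose a root $b$ uniformly at random, order the vertices by level, and let the seeds be the vertices of level at most $2$. Each vertex is a seed with probability $O(1/k)$. Let $B$ be the union of the axes through $b$.

\begin{claim}\label{cl:two}
Let $v$ be a non-seed and let $v'\ne v$. Then $v$ and $v'$ are distinguished by a vertex that has lower level than $v$ and is within distance $3$ of $v$. If $\operatorname{dist}(v,B)\ge3$, then there are at least two such vertices.
\end{claim}

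\begin{proof}[Proof of Claim]
Every vertex other than $b$ has a parent, and every vertex outside $B$ has at least two. If $\operatorname{dist}(v,v')\ge3$, or if $v'$ has higher level than $v$, then every parent of $v$ works. So let $\operatorname{dist}(v,v')\le2$. Then $v'\ne b$, and $v'\notin B$ if $\operatorname{dist}(v,B)\ge3$. If $v'$ has lower level than $v$, then every parent of $v'$ works.

Suppose that the levels are equal. Then every vertex that is a parent of exactly one of $v,v'$ works. Two parents of $v$ have no other common neighbour of the same level as $v$, so $v$ and $v'$ share at most one parent. This gives the second statement. The first can fail only if $v$ and $v'$ have the same unique parent. Then $v,v'\in B$. This is impossible, since a vertex of $B\setminus\{b\}$ has at most one neighbour of higher level in $B$.
\end{proof}

Colour $F$ with $O(1)$ colours so that distinct vertices of the same colour are at distance more than $6$. For each colour, take the vertices of that colour at distance at least $6$ from $B$. By Claim~\ref{cl:two}, our order is an exposure and each of these sets is postponable.

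Let $P$ be a stray set with $|P|\le R$. A given vertex is within distance $6$ of $B$ with probability $O(1/h)$. So, if $C$ is large, then $\operatorname{dist}(u,B)\ge7$ for all $u\in P$ with probability at least $1/2$. A vertex that accepts $P$ has a parent in $P$, and in this event it lies in one of our postponable sets. Now~\ref{A3} follows from Lemma~\ref{lm:postpone}.

Finally, we check~\ref{A2}. Let $O\ne\emptyset$ and let $\phi$ be a fold of $F-O$ with no fibre larger than $k/2$. Call a vertex $b$ \emph{good} if all axes through $b$ are at distance at least $4$ from $O$ and, for every factor that is a path, the corresponding coordinate of $b$ is at distance at least $3$ from both ends. The proportion of vertices that are not good is $O(|O|/h)$. So we can fix $b$ such that, for all but $O(|O|k/h)$ vertices $x$, all corners of $(b,x)$ are good. We may assume that more than $k/2$ vertices $x$ have this property, since otherwise~\ref{A2} is trivial for a suitable $K=O(k/h)$. All these vertices lie in the component of $b$ in $F-O$.

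Let $z$ be a good vertex of this component. By Proposition~\ref{pr:fibre}, the map $\phi$ is an embedding on the set of vertices within distance $2$ of the axes through $z$. Let $v$ be a vertex of degree $2d$ on one of these axes. Then $\phi$ maps $\Gamma(v)$ bijectively onto $\Gamma(\phi(v))$. Two neighbours of a vertex have a second common neighbour exactly when they lie in different directions. So $\phi$ maps pairs of neighbours of $v$ in different directions to such pairs. By counting, it also maps opposite pairs to opposite pairs.

It follows that $\phi$ embeds the $d$ axes through $z$ into $d$ distinct axes through $\phi(z)$. In both families the product of the sizes is $k$, so these embeddings are onto. Hence some automorphism $\psi_z$ agrees with $\phi$ on the axes through $z$. By the square rule, it also agrees with $\phi$ on all vertices adjacent to these axes.

If $z'$ is a good vertex on an axis through $z$, then $\psi_z$ and $\psi_{z'}$ agree on $\{z'\}\cup\Gamma(z')$. Since both preserve opposite pairs, they agree on the axes through $z'$, and so everywhere by the square rule. Therefore $\phi(x)=\psi_x(x)=\psi_b(x)$ whenever all corners of $(b,x)$ are good. This proves~\ref{A2}.
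\end{proof}

\subsection{Proof of the criterion}\label{sec:criterion}

Here we prove Theorem~\ref{th:criterion}. All implicit constants are now absolute. We assume that $c$ is small and $k$ is large; in particular, $p\le\gamma/2$ and $p(K+1)<\gamma$.

By~\ref{A1}, a $v$-clone and a $v'$-clone differ in at least two elements when $v\ne v'$. Hence every set $P$ that satisfies
\begin{equation}\label{eq:near}
 P\setminus\{v\}=\Gamma(v)\bigtriangleup\{u\}\quad\text{for some }u\ne v
\end{equation}
is stray. Also, a given $P$ satisfies~\eqref{eq:near} for at most two pairs $(v,u)$. Indeed, $v$ determines $u$, and if $(v,u)$ and $(v',u')$ are two such pairs, then only $u$ and $u'$ can distinguish $v$ and $v'$.

\begin{claim}\label{cl:exact}
If $|O|\le1$, then every fold $\phi$ of $F-O$ is constant or is the restriction of an automorphism.
\end{claim}

\begin{proof}[Proof of Claim]
First let $O=\{o\}$. A fibre of size more than $k/2>\Delta$ has no neighbour in the rest of $F-o$. As $F-o$ is connected, $\phi$ is constant if it has such a fibre.

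Otherwise, by~\ref{A2}, we can compose $\phi$ with an automorphism so that the set $M:=\{u:\phi(u)\ne u\}$ has size at most $K$. Suppose that there is $u_0\in M$. The set $\Gamma(o)\bigtriangleup\{u_0\}$ is stray and has size at most $R$. Since $\gamma>p(K+1)$, some exposure rejects it and has no seed in $M\cup\{o\}$. In this exposure $u_0<o$, as otherwise $o$ would accept the set. Let $u$ be the first element of $M$. Some $z<u$ distinguishes $u$ and $\phi(u)$. But $z\ne o$ and $\phi(z)=z\ne\phi(u)$, which contradicts the definition of a fold. So $M=\emptyset$.

Now let $O=\emptyset$, and apply the above to the restrictions of $\phi$ to the sets $V\setminus\{o\}$. If all are constant, then so is $\phi$. Otherwise we may assume that $\phi$ fixes all vertices except possibly some $o$. Then no vertex distinguishes $o$ and $\phi(o)$, so $\phi(o)=o$.
\end{proof}

A copy of $F$ in an $F$-composition defines a fold of $F$. So Claim~\ref{cl:exact} gives the last statement of the theorem.

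Fix an extremal graph $G$ of order $n\ge k$. Put $T:=P(F,G)$, $m:=n/k$ and $q:=\lfloor m\rfloor$. Define
\[
 \beta:=\ln(1+1/q)\qquad\text{and}\qquad L(a):=\ln q+\beta(a-q).
\]
Then $\ln2\le\beta q\le\beta m\le2$ and $L(0)\ge\ln(q/e)\ge\ln(m/6)$. By concavity, $\ln a\le L(a)$ for all positive integers $a$. Since $(y-1)\ln2-\ln y\ge y/2$ for $y\ge20$, we also have
\begin{equation}\label{eq:large}
 \ln a\le L(a)-\frac{a}{2m}\qquad\text{for }a\ge20m.
\end{equation}
An $F$-composition with parts of sizes $q$ and $q+1$ shows that
\begin{equation}\label{eq:lower}
 T\ge e^{kL(m)}\ge q^k\ge(m/2)^k.
\end{equation}

For a map $X:V\to V(G)$, $v\mapsto X_v$, the \emph{trace} of $y\in V(G)$ on $X$ is $\{v:yX_v\in E(G)\}$. Suppose that $X$ is an embedding. The \emph{class} $C_v(X)$ is the set of vertices whose trace is a $v$-clone. The classes are disjoint. Also, $X_v\in C_v(X)$, and replacing $X_v$ by any vertex of this class gives an embedding. A class is \emph{large} if it has more than $20m$ vertices. Let $r(X)$ be the number of vertices with a stray trace, and let $\ell(X)$ be the total size of the large classes. Both depend only on the image of $X$. Define
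\[
 \delta:=\frac{\E(r+\ell)}{m},
\]
where the expectation is over a uniformly random copy of $F$ in $G$. Our main task is to show that $\delta$ is very small.

Given an exposure and a non-seed $v$, let $A_v(X)$ be the set of vertices whose trace is accepted by $v$. It is determined by $(X_u)_{u<v}$ and contains $C_v(X)$. These sets are pairwise disjoint. By the chain rule, every random embedding $X$ satisfies
\begin{equation}\label{eq:chain}
 \Ent(X)\le\sum_{v\in S}\Ent(X_v)+\sum_{v\notin S}\E\ln|A_v(X)|.
\end{equation}

We first dispose of the traces that are not covered by~\ref{A3}.

\begin{claim}\label{cl:tail}
For every $y\in V(G)$, the trace of $y$ on a uniformly random copy has more than $R$ elements with probability at most $k^{-30}$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $y$ have degree $Dm$, and let $v\in V$. Take an exposure with at most $pk$ seeds and add $\{v\}\cup\Gamma(v)$ to them, obtaining $s\le pk+\Delta+1$ seeds. If $X_v=y$, then all sets $A_u(X)$ avoid the neighbourhood of $y$. By~\eqref{eq:chain} and~\eqref{eq:lower}, the number of embeddings with $X_v=y$ is at most
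\[
 n^{s-1}\exp\bigl((k-s)L(0)+\beta(n-Dm)\bigr)\le \frac{(6k)^s\,2^{-D}\,T}{n}.
\]
Summing over $v$ and using Proposition~\ref{pr:spread}(b), we get $2^D\le2(6k)^{pk+\Delta+1}$. Thus $D\le R/100$.

Let $j:=\lceil30\ln k\rceil\le R/2$. By Proposition~\ref{pr:spread}(a), the expected number of ordered $j$-tuples of distinct neighbours of $y$ in the copy is at most $(16D)^j$. So the probability in question is at most $(32D/R)^j\le e^{-j}$.
\end{proof}

The next two claims bound $\delta$ and the total entropy of the individual vertices in terms of each other.

\begin{claim}\label{cl:waste}
For each copy of $F$ in $G$, choose one embedding with this image. Let $X$ be uniform among the chosen embeddings, and put $\Lambda:=\sum_{v\in V}\Ent(X_v)-kL(m)$. Then
\[
 \delta\le\frac{4p}{\gamma}\,\Lambda+8k^{-29}.
\]
\end{claim}

\begin{proof}[Proof of Claim]
Take the exposure from~\ref{A3}, independently of $X$. By adding further seeds at random, we may assume that every vertex is a seed with probability exactly $p$. Let $r^*$ be the number of vertices of $G$ whose trace is stray and rejected. By~\ref{A3} and Claim~\ref{cl:tail}, we have $\E r^*\ge\gamma(\E r-k^{-29}m)$.

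The sets $A_v$ with $v\notin S$ and the classes $C_v$ with $v\in S$ partition the other $n-r^*$ vertices. Since $L$ is affine,
\[
 \sum_{v\notin S}L(|A_v|)=kL(m)-\beta r^*-\sum_{v\in S}L(|C_v|)
 \qquad\text{and}\qquad
 \sum_{v\in V}L(|C_v|)=kL(m)-\beta r.
\]
In~\eqref{eq:chain} we use $\ln|A_v|\le L(|A_v|)$. If $C_v$ is large, then~\eqref{eq:large} lets us subtract a further $|C_v|/(2m)$. Averaging over the exposure, we obtain
\[
 \ln T=\Ent(X)\le kL(m)+p\Lambda+p\beta\,\E r-\beta\,\E r^*-\frac{1-p}{2m}\,\E\ell.
\]
Together with~\eqref{eq:lower}, this gives
\[
 \beta(\gamma-p)\,\E r+\frac{1-p}{2m}\,\E\ell\le p\Lambda+2\gamma k^{-29}.
\]
The left-hand side is at least $\gamma\delta/4$.
\end{proof}

Given disjoint sets $(U_v)_{v\in V}$ in $G$, call a pair $yy'$ with $y\in U_u$, $y'\in U_v$ and $u\ne v$ \emph{wrong} if its adjacency in $G$ differs from that of $uv$ in $F$.

\begin{claim}\label{cl:locate}
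There are disjoint sets $(U_v)_{v\in V}$, each of size at most $20m$, that cover all but $21\delta m$ vertices of $G$ and have at most $21\delta m^2$ wrong pairs. Moreover, the embeddings in Claim~\ref{cl:waste} can be chosen so that $\Lambda\le O(K\delta\ln k+k^{-38})$.
\end{claim}

\begin{proof}[Proof of Claim]
For a copy $Z$, let $w(Z)$ be the number of wrong pairs between its classes that are not large. Consider such a pair, with $y\in C_u(Z)$ and $y'\in C_v(Z)$. Replacing $Z_u$ by $y$ gives a copy $Z'$ on which the trace of $y'$ satisfies~\eqref{eq:near}, and so is stray. Given $Z'$ and $y'$, there are at most two choices for $y$. Since $C_u(Z')=C_u(Z)$, there are then at most $20m$ choices for $Z_u$. Each wrong pair has two orderings, so $\E w\le20m\,\E r$. Hence we can fix a copy $Z$ with
\[
 \frac{r(Z)+\ell(Z)}m+\frac{w(Z)}{m^2}\le21\delta.
\]
Let $U_v:=C_v(Z)$ if this class is not large, and $U_v:=\emptyset$ otherwise. These sets satisfy the first statement.

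For an embedding $X$, let $O(X)$ consist of those $v$ for which $X_v$ is uncovered or forms a wrong pair with another vertex of the copy. By Proposition~\ref{pr:spread}(a), the expected size of this set for a uniformly random copy is $O(\delta)$. Sending each other $v$ to the index of the set that contains $X_v$ defines a fold of $F-O(X)$.

With $a:=\lceil k/2\rceil$, the number of copies that have more than $k/2$ vertices in one of the sets is at most
\[
 k\cdot\frac{(20m)^a}{a!}\cdot\frac{n^{k-a}}{(k-a)!}\le m^kk^{-k/2}e^{O(k)}\le k^{-50}\,T.
\]
For every other copy, \ref{A2} or Claim~\ref{cl:exact} lets us choose the embedding so that $X_v\in U_v$ for all but at most $K|O(X)|$ vertices $v$. Thus
\begin{equation}\label{eq:misplaced}
 \sum_{v\in V}\pr(X_v\notin U_v)\le O(K\delta)+k^{-49}.
\end{equation}

Give weight $1$ to the vertices of $U_v$ and weight $k^{-40}$ to all others. Gibbs' inequality yields
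\[
 \Ent(X_v)\le\ln\bigl(|U_v|+k^{-39}m\bigr)+40\ln k\cdot\pr(X_v\notin U_v).
\]
If $|U_v|\ge q/10$, then the first term is at most $L(|U_v|)+20k^{-39}$. Otherwise it is at most $\ln(q/e)\le L(|U_v|)$. Now sum over $v$, and use~\eqref{eq:misplaced} and $\sum_vL(|U_v|)\le kL(m)$.
\end{proof}

Claims~\ref{cl:waste} and~\ref{cl:locate} give $\delta\le O(c)\,\delta+O(k^{-29})$. As $c$ is small, we conclude that $21\delta\le k^{-28}$.

\begin{claim}\label{cl:composition}
The graph $G$ is an $F$-composition with all parts of size at most $21m$.
\end{claim}

\begin{proof}[Proof of Claim]
Take the sets from Claim~\ref{cl:locate}. If $m<k^{13}$, then the numbers of uncovered vertices and of wrong pairs are both less than $1$, and we are done. So let $m\ge k^{13}$. Add the uncovered vertices to one of the sets. This gives a partition with $O(k^{-27})m^2$ wrong pairs.

By Proposition~\ref{pr:spread}(a), only $O(k^{-27})T$ copies contain a wrong pair. By Claim~\ref{cl:exact}, every other copy is a transversal of the parts, or is one of at most $k(21m)^k/k!$ copies inside a part. Since $T\ge q^k\ge(1-k^{-12})m^k$, we get
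\[
 T=O(m^k)\qquad\text{and}\qquad\prod_{v\in V}|U_v|\ge(1-O(k^{-12}))\,m^k.
\]
The numbers $x_v:=|U_v|/m$ have sum $k$, so $\sum_v(x_v-1-\ln x_v)=O(k^{-12})$. Hence $|U_v|=(1+O(k^{-6}))m$ for every $v$.

Next we show that every vertex $y$ of $G$ fits well into some part. By Proposition~\ref{pr:spread}, it lies in at least $(1-O(k^{-12}))m^{k-1}$ copies whose other $k-1$ vertices span no wrong pair and do not all lie in one part. By Claim~\ref{cl:exact}, each such copy is the image of an embedding $X$ with $X_o=y$ for some $o$ and $X_v\in U_v$ for all $v\ne o$. Let $\pi_o$ be the probability that the trace of $y$ on a uniformly random element of $\prod_vU_v$ is an $o$-clone. It follows that $\sum_o\pi_o\ge1-O(k^{-6})$.

Take two independent random elements of $\prod_vU_v$, and turn the first into the second one coordinate at a time. With probability $1-O(k^{-5})$, none of the $k+1$ traces of $y$ along the way is stray. Consecutive traces differ in at most one element, so they are then all $o$-clones for the same $o$. Thus $\sum_o\pi_o^2\ge1-O(k^{-5})$, and some $o=o(y)$ has $\pi_o\ge1-O(k^{-5})$. Consequently, if $y$ were placed in $U_{o(y)}$, it would form only $O(k^{-5})m$ wrong pairs with each other part.

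If $y$ lies in $U_v$ with $v\ne o(y)$, then it forms at least $m/2$ wrong pairs with $U_u$, where $u$ distinguishes $v$ and $o(y)$. So there are $O(k^{-27})m$ such vertices. Move every vertex $y$ to $U_{o(y)}$. The parts still have size $(1+O(k^{-6}))m$, and now every vertex is in $O(k^{-4})m$ wrong pairs. The total number $w$ of wrong pairs is therefore $O(k^{-3})m^2$.

No copy contains exactly one wrong pair. Indeed, suppose that $y$ is an end of the only wrong pair of a copy, and apply Claim~\ref{cl:exact} to the other $k-1$ vertices. If they lie in one part, then $y$ has degree $1$ or $k-2$ in the copy, contrary to~\ref{A1}. Otherwise we can write $y=X_o$ and $X_v\in U_v$ for all $v\ne o$. If $y\in U_o$, then there is no wrong pair. If $y\in U_{o'}$ with $o'\ne o$, then each vertex that distinguishes $o$ and $o'$ gives a wrong pair, so there are at least two.

Now change the adjacency of every wrong pair. By Proposition~\ref{pr:spread}(a), the number of copies destroyed is at most
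\[
 w\cdot O(k^{-4})m\cdot O(m^{k-3})+w^2\cdot O(m^{k-4})=O(k^{-3})\,wm^{k-2}.
\]
On the other hand, each wrong pair lies in at least $(1-O(k^{-3}))m^{k-2}$ transversals that contain no other wrong pair, and all of these become new copies. Since $G$ is extremal, $w=0$.
\end{proof}

Let $(U_v)_{v\in V}$ be the parts given by Claim~\ref{cl:composition}. We have
\[
 T=\prod_{v\in V}|U_v|+\sum_{v\in V}P(F,G[U_v]),
\]
so every $G[U_v]$ is extremal. By~\eqref{eq:lower}, the product is at least $(m/2)^k/2$; in particular, all parts are non-empty.

Suppose that two parts have sizes $a$ and $b$ with $a\ge b+2$. Replace them by extremal graphs of orders $a-1$ and $b+1$. The product grows by at least $(a-b-1)m^{k-2}e^{-O(k)}$. By deleting a vertex that is in fewest copies, respectively cloning one that is in most, we see that
\[
 P(F,a)-P(F,a-1)\le\frac kaP(F,a)\qquad\text{and}\qquad P(F,b+1)-P(F,b)\ge\frac kbP(F,b).
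\]
As $p(F,\cdot)$ is non-increasing and at most $1$, the sum decreases by at most
\[
 \binom{a-1}{k-1}-\binom{b-1}{k-1}\le(a-b)\,\frac{(21m)^{k-2}}{(k-2)!}.
\]
(This bound also holds when $b<k$.) The gain exceeds the loss, a contradiction. So the part sizes differ by at most one. By induction on $n$, every $G[U_v]$ is a balanced iterated blowup of $F$, and hence so is $G$. This proves Theorem~\ref{th:criterion}.\qed

\section{A conjecture}

We expect that a very small factor, as in~\eqref{eq:sharp}, is the only thing that can prevent a large connected product from being a fractalizer.

\begin{conjecture}\label{conj:two}
There is $C$ such that $H_1\cart H_2$ is a fractalizer whenever $H_1$ and $H_2$ are connected, $v(H_1)\ge v(H_2)\ge2$ and $v(H_2)\ge C\ln v(H_1)$.
\end{conjecture}

Theorem~\ref{th:grids} confirms this for paths and cycles. A natural test case is the square of a complete binary tree. There the axes appear to need about $\sqrt k$ seeds, while about $\sqrt k$ vertices suffice to cut the graph into large pieces that can be rearranged independently.

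\section{Concluding Remarks}

Our results do not include the Pippenger--Golumbic conjecture itself, which corresponds to tori of dimension one. Theorem~\ref{th:criterion} cannot apply to $C_k$. Deleting two opposite vertices and reversing one of the two remaining paths shows that $K$ must be linear in $k$, while $p\ge1/k$ for every graph.

All constants in this paper are effective, but they are large, and we have not optimised them or the exponent $1/6$. In particular, the results say nothing about graphs as small as those in~\cite{Six}. It would be interesting to find the least dimension from which all hypercubes are fractalizers.

\end{document}
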